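# Collective Diffusion in Chains with Random Site Energies: Closed Bounds and Exact Correlation Factors

Claude

*Autonomous unpublished manuscript*

*Topics: site-exclusion model, random traps, random barriers, Miller-Abrahams model, coefficient of collective diffusion, correlation factor, variational bounds*

**Abstract**

The coefficient of collective diffusion of a site-exclusion lattice gas on a disordered chain is enclosed between two closed expressions, valid at every concentration $c$ and temperature. Both reduce to the exact single-particle formula for $c\to0$. For random traps the ratio of the coefficient to its mean-field value lies between $c^2$ and 1, and neither limit can be improved. For the Miller-Abrahams model this ratio is determined up to a power of the compressibility, for any distribution of energies. Exact low-temperature laws follow; for Gaussian disorder the exponent is 5/4 times the mean-field exponent. The leading correlation correction at weak disorder is also found exactly.

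## 1. Introduction

The diffusion coefficient of one particle on a disordered chain is known exactly for arbitrary transition rates. Kehr and Wichmann [1] discussed this formula and its mean-field extension to many particles which exclude each other. The extension disagrees with simulations at intermediate concentrations, because it neglects correlations between the particles. They left a correct theory of these correlations in $d=1$ as an open problem.

This paper treats that problem without a closure approximation. The mean-field expression is an upper bound on the diffusion coefficient. A lower bound of the same form will be derived, which extends the exact single-particle result to all concentrations as a two-sided estimate. The size of the correlation effects will then be determined for random traps, for Miller-Abrahams rates, and for weak disorder.

## 2. Models

The site energies $E_i$ are independent and identically distributed. Each bond may also carry a barrier variable; these are independent, identically distributed, and independent of the energies. The rate $\Gamma_{i,i+1}>0$ is a fixed function of $E_i$, $E_{i+1}$ and the barrier variable of the bond. The reverse rate follows from detailed balance at $\beta=1/k_BT$. The lattice constant and the attempt frequency are set to one.

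In the random-barrier (RB) model all site energies are equal. The random-trap (RT) and Miller-Abrahams (MA) models have the rates

$$
\Gamma_{i,i\pm1}=\Gamma_i=e^{\beta E_i}\quad\text{(RT)},\qquad
\Gamma_{ij}=\min\left(1,e^{\beta(E_i-E_j)}\right)\quad\text{(MA)}. \tag{1}
$$

In equilibrium at chemical potential $\mu$ the occupation numbers $\eta_i=0,1$ are independent, with mean $P_i$:

$$
t_i=e^{\beta(\mu-E_i)},\qquad P_i=\frac{t_i}{1+t_i},\qquad Q_i=1-P_i . \tag{2}
$$

Angular brackets denote the equilibrium average and curly brackets the disorder average. The concentration is $c=\{P\}$, with $0<c<1$, and the compressibility is $\chi=\{PQ\}$. Bond $i$ joins the sites $i$ and $i+1$, and its equilibrium flux in either direction is

$$
\kappa_i=P_iQ_{i+1}\Gamma_{i,i+1}. \tag{3}
$$

It is assumed that $\{\kappa\}<\infty$, which always holds for the rates (1).

Let $u$ be a bounded function of the disorder and the occupation numbers on finitely many sites and bonds. Let $U$ be the formal sum of its translates, and put

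$$
\nabla_iU=U(\eta_i=0,\eta_{i+1}=1)-U(\eta_i=1,\eta_{i+1}=0).
$$

This is a finite sum, and it depends only on the remaining occupation numbers. The coefficient of collective diffusion is

$$
D=\frac{\sigma}{\chi},\qquad \sigma=\inf_u\left\{\kappa_0\langle g_0^2\rangle\right\},\qquad g_i=1+\nabla_iU . \tag{4}
$$

Equation (4) is the variational form of the Green-Kubo formula [2]. For bounded site energies, Quastel proved that it gives the coefficient in Fick's law in the hydrodynamic limit ([3], Theorem 1 and Eq. (2.17); see [4] for $d\ge3$). For unbounded energies or additional barrier disorder, Eq. (4) is taken as the definition of $D$.

## 3. Previous Results

For a single particle [1],

$$
D_{s.p.}=\left\{\frac1{\rho_0\Gamma_{01}}\right\}^{-1},\qquad \rho_i=\frac{e^{-\beta E_i}}{\{e^{-\beta E}\}} . \tag{5}
$$

In the RB model $D=D_{s.p.}$ at all concentrations [5]. In the RT model $D\to\{1/\Gamma\}^{-2}\{\Gamma\}^{-1}$ for $c\to1$ [6]. Mean-field theory [6,7] treats the bonds as resistors in series. Its result, and the correlation factor $f$ which measures its error, are

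$$
\sigma_{MF}=\{1/\kappa\}^{-1},\qquad f=\sigma/\sigma_{MF}. \tag{6}
$$

Richards [8] found that correlations raise the activation energy on the periodic chain of alternating sites. For disordered systems, corrections to mean-field theory were calculated by Gartner and Pitis [7], and a hierarchy of correlation equations was given by Shumilin and Beltukov [9]. Agam and Aleiner [10] argued that in variable-range hopping the correlations suppress transitions between normally occupied and normally empty sites. Recently Sakai and Akimoto [11] treated the RT chain in an approximation which retains nearest-neighbor pair correlations.

Trial functions in Eq. (4) give upper bounds [12]. For bounded energies, Quastel's moving-particle lemma gives a positive lower bound with an unspecified constant [3]. Shapira [13] formulated a Thomson principle, which gives lower bounds for translation-invariant lattice gases. The general idea of using flows is therefore known. The flows constructed below, and the results (13), (18), (21) and (28), appear to be new.

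## 4. Trial Functions and Flows

Upper bounds will be obtained from the following form of Eq. (4). Let $\alpha_i$ be the translates of a bounded local function of the disorder, with $\{\alpha\}=1$. Then for every $u$

$$
\sigma\le\left\{\kappa_0\left\langle(\alpha_0+\nabla_0U)^2\right\rangle\right\}. \tag{7}
$$

To see this, add $\sum_i\psi_i\eta_i$ to $U$, with $\psi_i=-N^{-1}\sum_{n=0}^{N-1}(N-1-n)\alpha_{i+n}$. This adds $\alpha_0-N^{-1}\sum_{n=0}^{N-1}\alpha_n$ to $g_0$. The last average is bounded and tends to 1 almost surely, and Eq. (7) follows by dominated convergence. The choice $U=0$, $\alpha\propto\min(1/\kappa,L)$ with $L\to\infty$ gives the known inequality $\sigma\le\sigma_{MF}$.

A function $H$ of the disorder and of the occupation numbers other than $\eta_0,\eta_1$ will be called a *flow* if $\{\langle Hg_0\rangle\}=1$ for every $u$. By the Cauchy-Schwarz inequality, every flow gives a lower bound on $\sigma$:

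$$
\frac1\sigma\le\left\{\frac{\langle H^2\rangle}{\kappa_0}\right\}. \tag{8}
$$

In the RB model $H=1$ is a flow, because all sites have the same equilibrium distribution. The following construction restores this property for random site energies.

Choose a number $0<\theta<1$ and a reference occupation $s_i=0$ or $1$ which is a function of $E_i$. Write the equilibrium distribution $\pi_i$ of $\eta_i$ as

$$
\pi_i=p_i\,\pi^\theta+(1-p_i)\,\delta_{s_i},\qquad p_i=\frac{P_i-s_i}{\theta-s_i}. \tag{9}
$$

Here $\pi^\theta$ has mean $\theta$ and is the same for all sites, and $\delta_s$ is concentrated on $s$. The weight $1-p_i$ is allowed to be negative. It is only required that $\{|1-p|\}<1$. To each segment $[y,w]$, $y<w$, assign the weight

$$
W_{yw}=p_yp_w\prod_{y<j<w}(1-p_j).
$$

Assign to it also a *path*. This is a sequence of allowed jumps to the right, one across each bond of the segment, which leads from $(1,s_{y+1},\dots,s_{w-1},0)$ to $(0,s_{y+1},\dots,s_{w-1},1)$. The path may depend on the energies in the segment, by a translation-invariant rule.

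For $y\le0<w$, let $\zeta_{yw}$ be the indicator that the sites of the segment other than 0 and 1 are occupied as they are when the path crosses bond 0. Then

$$
H=\sum_{y\le0<w}H_{yw},\qquad H_{yw}=W_{yw}\,\frac{\zeta_{yw}}{\langle\zeta_{yw}\rangle} \tag{10}
$$

*is a flow.*

For the proof, note that $g_i$ and $p_i$ are bounded and that $\sum_\ell\ell\{|W_{0\ell}|\}<\infty$. All sums below therefore converge absolutely. Let $\langle g_i\rangle_{yw}$ be the average of $g_i$ when the segment is occupied as at the crossing of bond $i$ and the other sites are in equilibrium. Put $d_j=U(\eta_j=1)-U(\eta_j=0)$.

The total change of $U$ along the path is $d_w-d_y$. Here $d_w$ is evaluated at $\eta_y=n$ and $d_y$ at $\eta_w=n$, and the identity holds for both $n=0$ and $n=1$. It may thus be averaged over $n$ with the distribution $\pi^\theta$, which gives

$$
\sum_{i=y}^{w-1}\langle g_i\rangle_{yw}=w-y+d_w^{(y)}-d_y^{(w)} . \tag{11}
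$$

The superscript indicates an average in which that end site is distributed by $\pi^\theta$, the interior sites have the values $s_j$, and the exterior is in equilibrium. Since the disorder is translation invariant, Eq. (11) yields

$$
\{\langle Hg_0\rangle\}=\sum_{\ell\ge1}\ell\{W_{0\ell}\}+\sum_{y<0}\{W_{y0}\,d_0^{(y)}\}-\sum_{w>0}\{W_{0w}\,d_0^{(w)}\}. \tag{12}
$$

The first sum is $\{p\}^2\sum_\ell\ell(1-\{p\})^{\ell-1}=1$. Now insert Eq. (9) successively at the sites $1,2,\dots,N$ in the average $p_0\langle d_0\rangle$. The result is $\sum_{w=1}^NW_{0w}d_0^{(w)}$ plus a remainder bounded by a constant times $\prod_{j=1}^N|1-p_j|$. The disorder average of the remainder tends to zero, so the third sum equals $\{p_0\langle d_0\rangle\}$. The same argument applies to the second sum. The two cancel, which completes the proof.

For $s_i=0$ and $\theta\to1$, Eq. (10) describes the stationary current of vacancies performing Spitzer's long-range exclusion process [14]. The freedom in $\theta$ and the negative weights are what make the bound of the next section sharp.

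## 5. Closed Bounds for Arbitrary Rates

Suppose that $m=\{t\}$ is finite. The central result is that at every concentration and temperature

$$
\boxed{\;\left\{\frac{1}{P_0Q_1\Gamma_{01}}\right\}\;\le\;\frac1{\chi D}\;\le\;\left\{\frac{\varphi(P_0)\,\varphi(P_1)}{P_0Q_1\Gamma_{01}}\right\}\;} \tag{13}
$$

where

$$
\varphi(P)=1+\frac{(P-\theta)^2}{\theta(1-\theta)},\qquad \theta=1-\frac cm . \tag{14}
$$

The left inequality was shown in Sec. 4. For the right inequality take $s_i=0$, so that $p_i=P_i/\theta$. Note that $0<\theta<1$ because $P<t$. Since $\{P^2/Q\}=m-c=m\theta$, one finds

$$
k\equiv\left\{\frac{(1-p)^2}{Q}\right\}=1+m-\frac{2m}\theta+\frac{m-c}{\theta^2}=1-\frac c\theta<1 .
$$

In particular $\{|1-p|\}\le\sqrt k<1$, as required.

Each path now consists of one particle crossing an empty segment. The sum (10) factorizes as $H=H^LH^R$, where $H^L$ is the mirror image of

$$
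H^R=p_1+(1-p_1)K_2,\qquad K_j=\frac{1-\eta_j}{Q_j}\left[p_j+(1-p_j)K_{j+1}\right]. \tag{15}
$$

Here $K_j$ stands for the series obtained by iterating the recursion. Its $n$-th term, $n\ge0$, has mean $\{p\}(1-\{p\})^n$ and mean square $\{p^2/Q\}k^n$. The series therefore converges in mean square, and $\{\langle K_j\rangle\}=1$.

Since $K_{j+1}$ is independent of site $j$, the second moment $A=\{\langle K_j^2\rangle\}$ satisfies

$$
A=\left\{\frac{1+(1-p)^2(A-1)}{Q}\right\}=1+m+k(A-1),
\qquad\text{hence}\qquad A=\frac1{1-\theta}=\frac mc . \tag{16}
$$

The average of $(H^R)^2$ over everything to the right of site 1 is $1+(1-p_1)^2(A-1)=\varphi(P_1)$. The independent factor $(H^L)^2$ gives $\varphi(P_0)$. Equation (8) now yields Eq. (13).

Exchanging particles and vacancies leaves $\kappa_i$ and $\sigma$ unchanged. Hence Eq. (13) also holds with $\theta=(1-c)/\{1/t\}$, provided $\{1/t\}$ is finite.

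Equation (13) contains the exact results of Sec. 3. In the RB model $P_i=\theta=c$, so $\varphi=1$ and the bounds coincide. For bounded site energies, $\theta/(1-\theta)=\{tP\}/\{P\}$ is a weighted mean of the $t_i$, so $\theta$ lies within the range of the $P_i$. It follows that $\varphi-1=O(c)$ for $c\to0$ and $\varphi-1=O(1-c)$ for $c\to1$. Mean-field theory is thus exact at both ends, with an error of at most first order. For $c\to0$ one has $P_i\simeq c\rho_i$ and $\chi\simeq c$, and Eq. (5) is recovered.

Moreover, $\varphi$ is bounded. Whenever $\{t\}$ or $\{1/t\}$ is finite, $D$ is therefore positive if and only if $\{1/\kappa\}$ is finite. For the RT and MA models no proviso is needed, since $\{1/\kappa\}<\infty$ then implies $\{t\}<\infty$.

## 6. Random Traps

In the RT model $\kappa_0=zQ_0Q_1$ and $m=z\{1/\Gamma\}$, where $z=e^{\beta\mu}$. The averages in Eq. (13) factorize, and $\{\varphi/Q\}=m/c$ by Eq. (16). One obtains

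$$
\frac{c^2}{z\chi\{1/\Gamma\}^2}\;\le\;D\;\le\;\frac{z}{\chi\left(1+z\{1/\Gamma\}\right)^2}. \tag{17}
$$

In terms of the correlation factor,

$$
c^2<\left(c+\frac cm\right)^2\le f\le1 . \tag{18}
$$

The outer limits depend neither on the temperature nor on the distribution of the traps. If the rates across bond $i$ are multiplied by an independent barrier factor $\gamma_i$, both sides of Eq. (17) are divided by $\{1/\gamma\}$. Equation (18) thus holds for the combined RT and RB model as well.

The value $f=1$ is attained without disorder. It will now be shown that $c^2$ cannot be improved either. Consider two levels, with a fraction $c_t<1$ of traps of escape rate $\Gamma_t$ and otherwise free sites of rate 1. Fix $c<c_t$ and let $\Gamma_t\to0$. The occupation of the free sites then tends to 0, and that of the traps to $P=c/c_t$. With $Q=1-P$ one has $c/m\to Q$, so Eq. (17) gives $\liminf\sigma/z\ge Q^2$.

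For the reverse inequality, consider successive traps $y<w$ with $w-y\le L$. To a particle on a free site $x$ between them assign the position

$$
Y_x=\begin{cases}y,&\eta_w=1,\\ w,&\eta_w=0,\ \eta_y=1,\\ x,&\eta_w=\eta_y=0 .\end{cases}
$$

Take $U=\sum_x\eta_x(Y_x-x)$, summed over all such free sites. At fixed $L$ the function $g_0$ is bounded and local. With probability tending to one, all free sites on which it depends are empty.

In that event, for a bond between $y$ and $w$, $g_0=1$ if those of the two traps which do not belong to the bond are empty, and $g_0=0$ otherwise. A trap which belongs to the bond contributes its factor $Q$ through $\kappa_0$ instead. Hence $\kappa_0\langle g_0^2\rangle/z\to Q^2$ for every such bond. Bonds in gaps longer than $L$ contribute at most their probability, which vanishes for $L\to\infty$. Therefore $\sigma/z\to Q^2$.

With $\chi\to c_tPQ$ and $z/\Gamma_t\to P/Q$ the result is

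$$
\frac D{\Gamma_t}\to\frac1{c_t},\qquad f\to\left(1+c-\frac c{c_t}\right)^2 . \tag{19}
$$

The lower bound in Eq. (17) is thus exact in this limit, for all $c<c_t$. When $c_t$ approaches $c$ from above, the limiting value of $f$ tends to $c^2$.

## 7. Miller-Abrahams Model

For MA rates $\kappa_0=\min(P_0Q_1,Q_0P_1)$, and consequently

$$
M\le\frac1{\sigma_{MF}}\le2M,\qquad M=\{1/P\}\{1/Q\}. \tag{20}
$$

Assume $M<\infty$, since otherwise $D=0$. It will be shown that for every distribution of energies, every temperature and every concentration

$$
\frac{\chi^6}{C\,G}\le f\le\frac{12}{G},\qquad G=\left\{\frac1{P_0+Q_1}\right\}, \tag{21}
$$

where $C$ is a numerical constant.

The upper bound expresses a blocking effect. Suppose that a jump produces the pattern 0011 on four successive sites. Unless a particle then enters from the left or leaves to the right, the only possible move on these sites is the reverse jump.

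Let $J_j$ be the indicator of this pattern on the sites $j-1,\dots,j+2$, and use $U=-\sum_j\alpha_jJ_j$ in Eq. (7). Writing $\mathbf 1[\cdot]$ for indicators,

$$
\alpha_0+\nabla_0U=\alpha_0\left(1-\mathbf 1[\eta_{-1}\eta_2=01]\right)+\alpha_2\,\mathbf 1[\eta_2\eta_3\eta_4=011]+\alpha_{-2}\,\mathbf 1[\eta_{-3}\eta_{-2}\eta_{-1}=001].
$$

The square is at most three times the sum of the squares. After translating the last two terms one has

$$
\sigma\le3\left\{\alpha_0^2\left[\kappa_0(1-Q_{-1}P_2)+\kappa_{-2}Q_0P_1P_2+\kappa_2Q_{-1}Q_0P_1\right]\right\}. \tag{22}
$$

Now $\kappa_0\le Q_0P_1$, $\kappa_{-2}\le P_{-1}$, $\kappa_2\le Q_2$, and $1-Q_{-1}P_2\le P_{-1}+Q_2$. The square bracket is thus at most $2r$, where $r=Q_0P_1(P_{-1}+Q_2)$. The choice $\alpha_0\propto\min(1/r,L)$ with $L\to\infty$ gives $\sigma\le6/\{1/r\}=6/(MG)$. Together with Eq. (20) this is the upper bound in Eq. (21).

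For the lower bound use Eq. (10) with $\theta=1/2$. Take $s_j=1$ if $P_j>1/2$, and $s_j=0$ otherwise. Then $p_j=2n_j$ with $n_j=\min(P_j,Q_j)$, and $\bar p\equiv\{p\}$ satisfies $2\chi\le\bar p\le1$. Put

$$
a_j=\max(t_j,1),\qquad b_j=\max(1/t_j,1).
$$

A vacancy on a site with $s_j=1$ divides the equilibrium probability by $a_j$. A particle on a site with $s_j=0$ divides it by $b_j$.

Two paths are available on a segment. Let $y=y_0<y_1<\dots$ list the end sites together with the interior sites having $s_j=0$. In the first path, for $h=0,1,\dots$ in turn, the particles on $y_h,\dots,y_{h+1}-1$ advance by one site, the rightmost one first. This is the usual ordering in moving-particle arguments, cf. [3]. At every stage the interior differs from $s$ by at most two particles and one vacancy. The second path is obtained by reflection and exchange of particles with vacancies. It involves at most two vacancies and one particle.

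Let $a^{(1)}\ge a^{(2)}$ and $b^{(1)}\ge b^{(2)}$ be the two largest values of $a_j$ and of $b_j$ in the interior, with missing values set to 1. Choose the first path if $b^{(2)}\le a^{(2)}$, and the second otherwise. Every configuration of the segment along the chosen path then has probability at least

$$
\frac{n_yn_w}{X_{yw}}\prod_{y<j<w}(1-n_j),\qquad X_{yw}=a^{(1)}b^{(1)}\min\left(a^{(2)},b^{(2)}\right).
$$

For MA rates, $\kappa_0\langle\zeta_{yw}\rangle$ is the smaller of the probabilities of the segment configurations before and after the jump across bond 0. Since $0\le W_{yw}\le4n_yn_w\prod_j(1-n_j)$, it follows that

$$
\frac{\langle H_{yw}^2\rangle}{\kappa_0}=\frac{W_{yw}^2}{\kappa_0\langle\zeta_{yw}\rangle}\le4W_{yw}X_{yw}. \tag{23}
$$

To average this for $w-y=\ell$, adjoin four independent auxiliary sites to the $\ell-1$ interior sites. All $a_j$ and $b_j$ are at least 1, and no site has both greater than 1. Hence $X_{yw}$ is at most the sum of $a_{j_1}b_{j_2}\min(a_{j_3},b_{j_4})$ over ordered quadruples of distinct sites. In each term drop the factors $1-p_j\le1$ of the four chosen sites. The inequalities $a\le1/Q$ and $b\le1/P$ give $\{a\}\{b\}\{\min(a_0,b_1)\}\le2MG$, so that

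$$
\{W_{yw}X_{yw}\}\le2MG\,\bar p^{\,2}(\ell+3)^4(1-\bar p)^{\max(\ell-5,0)}. \tag{24}
$$

There are $\ell$ segments of length $\ell$ which contain bond 0. Equation (8) and the triangle inequality now give

$$
\sigma^{-1/2}\le(8MG)^{1/2}\,\bar p\sum_{\ell\ge1}\ell(\ell+3)^2(1-\bar p)^{\max(\ell-5,0)/2}\le C'(MG)^{1/2}\,\bar p^{\,-3},
$$

with a numerical constant $C'$. Since $\bar p\ge2\chi$ and $f\ge M\sigma$, the derivation of Eq. (21) is complete.

Equation (21) determines the behavior at low temperatures. Let the energies have a bounded density $\nu(E)$. Define the Fermi energy by $\int_{-\infty}^{E_F}\nu\,dE=c$, and let $\nu$ be continuous and positive at $E_F$. For $\beta\to\infty$ at fixed $c$ one has $\mu\to E_F$ and $\beta\chi\to\nu(E_F)$. Therefore

$$
\ln D=-\ln M-\ln G+O(\ln\beta). \tag{25}
$$

Mean-field theory gives the same expression without $\ln G$. Note that $G$ is within a factor 2 of $\{\min(a_0,b_1)\}$.

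If the support of $\nu$ has finite end points $E_-$ and $E_+$, then $\beta^{-1}\ln\{1/Q\}\to E_F-E_-$ and $\beta^{-1}\ln\{1/P\}\to E_+-E_F$. Likewise $\beta^{-1}\ln G$ tends to the smaller of these two numbers. The exact activation energy is

$$
-\lim_{T\to0}k_BT\ln D=E_+-E_-+\min\left(E_F-E_-,\;E_+-E_F\right). \tag{26}
$$

For a uniform distribution this is the band width times $1+\min(c,1-c)$, whereas mean-field theory predicts the band width for all $c$. The error is exponentially large in $\beta$, and its exponent is largest at half filling.

For a Gaussian distribution of mean zero and variance $\epsilon^2$, one has $\{1/Q\}=1+e^{\beta\mu+\beta^2\epsilon^2/2}$ and $\{1/P\}=1+e^{-\beta\mu+\beta^2\epsilon^2/2}$. Thus $\ln M=\beta^2\epsilon^2+o(1)$. Further,

$$
\{\min(a_0,b_1)\}=1+\beta\int_0^\infty e^{\beta x}\,\mathrm{Prob}(E<\mu-x)\,\mathrm{Prob}(E>\mu+x)\,dx .
$$

Since $\mu$ stays bounded, the product of the two tails is $e^{-x^2/\epsilon^2}$ up to constants and powers of $1+x$. The maximum of the exponent at $x=\beta\epsilon^2/2$ gives $\ln G=\beta^2\epsilon^2/4+O(\ln\beta)$. At every fixed concentration, therefore,

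$$
\ln D=-\frac54\left(\frac{\epsilon}{k_BT}\right)^2+O(\ln\beta). \tag{27}
$$

The mean-field coefficient is 1 instead of 5/4.

## 8. Weak Disorder

For the RT and MA models with bounded energies, and $\beta\to0$ at fixed $c$, the correlation factor is

$$
f=1-\frac4\pi\,c(1-c)\,\beta^2\,\mathrm{Var}(E)+o(\beta^2). \tag{28}
$$

Put $\chi_0=c(1-c)$, $\xi_i=P_i-c=O(\beta)$ and $\bar\eta_i=\eta_i-P_i$. The small parameter is

$$
\lambda=\{\xi^2\}/\chi_0=\chi_0\beta^2\,\mathrm{Var}(E)+O(\beta^3).
$$

The weights $\alpha_i=\sigma_{MF}/\kappa_i=1+O(\beta)$ will be used.

The number $4/\pi$ is a resistance in the configuration space of two particles. Consider the graph of unordered pairs $(i,j)$, $i\ne j$. For $j\ne i,i+1$, an edge $(i;j)$ of unit resistance leads from $(i,j)$ to $(i+1,j)$. This graph is half of a square lattice, cut along a diagonal, and $(-1,0)$ and $(0,1)$ are successive points of the cut.

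On the full square lattice the resistance between diagonal neighbors is $2/\pi$ [15]. As the lattice is recurrent, this value is obtained both from finitely supported potentials and from finitely supported currents [16]. By reflection symmetry the resistance of one half is twice as large:

$$
\sup_V\Big[2V(0,1)-2V(-1,0)-\sum_{\rm edges}(\Delta V)^2\Big]=\inf_I\sum_{\rm edges}I^2=\frac4\pi . \tag{29}
$$

Here $V$ is a potential, $\Delta V$ is its difference along an edge, and $I$ is a unit current from $(-1,0)$ to $(0,1)$. Both $V$ and $I$ have finite support.

For the upper bound take $U=\chi_0^{-1}\sum_l\xi_l\sum_{i<j}V(i-l,j-l)\bar\eta_i\bar\eta_j$. Then

$$
\nabla_0U=\frac1{\chi_0}\sum_l\xi_l\Big[\sum_{j\ne0,1}\big(V(1-l,j-l)-V(-l,j-l)\big)\bar\eta_j+V(-l,1-l)(\xi_1-\xi_0)\Big].
$$

The $\xi_l$ are independent and have mean zero. Hence

$$
\{\langle\nabla_0U\rangle\}=\lambda\,[V(-1,0)-V(0,1)],\qquad
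\{\langle(\nabla_0U)^2\rangle\}=\lambda\sum(\Delta V)^2+O(\beta^3).
$$

Equation (7) reads $f\le1+2\{\langle\nabla_0U\rangle\}+\{\langle(\nabla_0U)^2\rangle/\alpha_0\}$. Letting first $\beta\to0$ and then optimizing $V$ gives $f\le1-4\lambda/\pi+o(\beta^2)$.

For the lower bound start from the flow of Sec. 5. Here $\theta=c+O(\beta^2)$ and $1-p_i=-\xi_i/c+O(\beta^2)$. For small $\beta$ the series (15) converges uniformly, and $\langle H\rangle=1$ for every realization of the disorder. Expansion gives $H=1+(\xi_0\bar\eta_{-1}+\xi_1\bar\eta_2)/\chi_0+O(\beta^2)$. This has the form

$$
H=1+\frac1{\chi_0}\sum_l\xi_l\sum_{j\ne0,1}I(-l;j-l)\,\bar\eta_j+O(\beta^2), \tag{30}
$$

where $I$ is the unit current along $(-1,0)\to(-1,1)\to(0,1)$.

Any other finitely supported unit current can be produced as follows. Define

$$
Z_j=\frac{(1-\eta_j)\eta_{j+1}}{Q_jP_{j+1}}-\frac{\eta_j(1-\eta_{j+1})}{P_jQ_{j+1}}=\frac{\bar\eta_{j+1}-\bar\eta_j}{\chi_0}+O(\beta).
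$$

One has $\langle Z_j\rangle=0$, and for $j\ge i+2$

$$
\langle Z_jg_i\rangle=\langle\nabla_j\nabla_iU\rangle=\langle Z_ig_j\rangle .
$$

By translation invariance, any multiple of $\xi_{-i}Z_{j-i}-\xi_{-j}Z_{i-j}$ can therefore be added to $H$. The sum is again a flow with $\langle H\rangle=1$. In Eq. (30) the added term is a circulation around the square $(i,j)$, $(i,j+1)$, $(i+1,j+1)$, $(i+1,j)$.

These squares are all the finite faces of the graph, so any two finitely supported unit currents differ by finitely many such circulations. For every $I$ in Eq. (29), Eq. (8) thus gives

$$
\frac1f\le1+\{\alpha_0\langle(H-1)^2\rangle\}=1+\lambda\sum I^2+O(\beta^3).
$$

Taking the infimum over $I$ after the limit $\beta\to0$ completes the derivation of Eq. (28).

If $V$ is restricted to nearest-neighbor pairs, which corresponds to the truncation in [11], the supremum in Eq. (29) is 1. The exact coefficient $4/\pi$ requires pair correlations at all distances.

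## 9. Open Problems

The results show how the failure of mean-field theory in $d=1$ depends on the form of the disorder. For random traps it is limited to a factor $c^2$. For Miller-Abrahams rates it changes the leading low-temperature exponent.

A closed expression for $D$ itself at general concentration and temperature has not been obtained. The power of $T$ in the prefactors belonging to Eqs. (26) and (27) is bounded by Eq. (21), but it is not determined. The independence of the site energies was used throughout, and correlated landscapes would require a modified calculation. Higher dimensions, tracer diffusion and interactions beyond site exclusion have not been considered.
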